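\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Largest Minimum Convex Decomposition of Point Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex decomposition of a finite set $P\subset\mathbb{R}^2$ is a tiling of its convex hull by convex polygons whose vertices lie in $P$ and whose interiors avoid $P$. How many polygons can be needed when $P$ consists of $n$ points in general position? The answer $U(n)$ was known to lie between $\frac{35}{32}n-\frac32$ and $\frac43n-2$. We prove that $U(n)=\lfloor\frac{35n+48}{32}\rfloor$ for all sufficiently large $n$. For every $n$, we also find the exact answer among sets whose convex hull is a triangle or has a prescribed even number of vertices. This settles, for large $n$, a problem that goes back to a 1998 conjecture of Urrutia.
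\end{abstract}

\section{Introduction}

A \emph{convex decomposition} of a finite set $P\subset\mathbb{R}^2$ in general position is a family of closed convex polygons, called \emph{faces}, whose vertices lie in $P$, whose union is $\conv P$, and whose interiors are pairwise disjoint and contain no point of $P$. Let $u(P)$ be the smallest number of faces in such a decomposition, and let $U(n)$ be the maximum of $u(P)$ over all $n$-point sets. A triangulation shows that $U(n)\le 2n-5$. In 1998, Urrutia~\cite{Urrutia98} conjectured that $U(n)\le n+1$.

The conjecture was refuted by Aichholzer and Krasser~\cite{AK01}, who showed that $U(n)\ge n+2$ for $n\ge13$. Garc\'ia-L\'opez and Nicol\'as then found that even the coefficient of $n$ is larger than $1$. They proved $U(n)\ge\frac{12}{11}n-2$ in~\cite{GN06}, and $U(n)\ge\frac{35}{32}n-\frac32$ in~\cite{GN13}.\footnote{A lower bound of $\frac{11}{10}n$ is quoted in the introduction of~\cite{Lomeli12}. It is larger than the bounds of~\cite{GN06,GN13}, and Theorem~\ref{thm:main} rules it out.}

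In the other direction, Neumann-Lara, Rivera-Campo and Urrutia~\cite{NRU04} proved that $U(n)\le\frac{10n-18}{7}$. The coefficient was lowered to $\frac75$ by Hosono~\cite{Hosono09} and to $\frac{15}{11}$ by Knauer and Spillner~\cite{KS06}. The best bound so far, $U(n)\le\frac43n-2$, is due to Sakai and Urrutia~\cite{SU19}. Computing $u(P)$ has also received much attention, and was the subject of the 2020 Computational Geometry Challenge; see~\cite{DFKKM20,Grelier22}.

\medskip

In this paper we close the gap between the two coefficients. The size of the convex hull turns out to be decisive, so we keep track of it in the notation:
\begin{itemize}
\item $U(n,h)$ is the maximum of $u(P)$ over $n$-point sets in general position whose convex hull has $h$ vertices. The number of interior points is denoted by $m=n-h$.
\item $T_k=k(k+1)/2$ is the $k$-th triangular number.
\item $\tau(m,h)$ is the maximum of $k_1+\dots+k_h$ over non-negative integers with $T_{k_1}+\dots+T_{k_h}\le m$. In particular, $\tau(m,1)$ is the largest $k$ with $T_k\le m$.
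\end{itemize}

Our results are collected in one theorem.

\begin{theorem}\label{thm:main}
The functions $U(n)$ and $U(n,h)$ satisfy the following.
\begin{enumerate}
\item For all sufficiently large $n$,
\[
U(n)=\left\lfloor\frac{35n+48}{32}\right\rfloor .
\]
The right-hand side is a lower bound for every $n\ge48$, and $U(n)\le\frac{35n+83}{32}$ for every $n\ge3$.

\item Let $3\le h\le n$ and $m=n-h$. If $h=3$ then $U(n,h)=m+1+\tau(m,1)$. If $h$ is even then
\[
U(n,h)=m+1+\left\lceil\frac{\tau(m,h)}{2}\right\rceil .
\]
If $h\ge5$ is odd then
\[
m+1+\left\lceil\frac{\tau(m,h)}{2}\right\rceil\le U(n,h)\le m+1+\left\lceil\frac{\tau(m,h+1)}{2}\right\rceil .
\]
\end{enumerate}
\end{theorem}

Thus the coefficient found by Garc\'ia-L\'opez and Nicol\'as is the correct one. Since $\tau(m,h)\le\sqrt{2mh}$, the second part also shows that Urrutia's conjecture is asymptotically true for sets with a small convex hull: if $h=o(n)$ then $u(P)\le n+o(n)$. For a triangular hull the worst case is $n+\sqrt{2n}+O(1)$.

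Our main contribution is the upper bounds. We cut $\conv P$ into triangles around one of its vertices. In each triangle, Greene's theorem~\cite{Greene74} gives increasing and decreasing chains that cover the points and cross only at points of $P$. We join increasing chains to decreasing chains of later triangles, and pull the resulting paths taut. This turns $K$ paths into a convex decomposition with at most $m+1+K$ faces. Making $K$ small is then a problem about Young diagrams, which we solve by averaging.

Two finer questions remain open. We do not determine $U(n,h)$ exactly for odd $h\ge5$. We also do not compute the threshold in the first part of the theorem; for $n\ge48$ below that threshold, our two bounds on $U(n)$ differ by at most $2$.

\medskip

Section~\ref{sec:prelim} recalls the tools we use. Section~\ref{sec:lower} contains the constructions, and Section~\ref{sec:upper} contains the upper bounds and completes the proof of Theorem~\ref{thm:main}.

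\section{Preliminaries}\label{sec:prelim}

General position means that no three points are collinear. Graphs are drawn with straight edges. The number $u(P)$ depends only on the orientations of the triples of $P$, so it does not change under small perturbations.

\begin{definition}
A vertex $v$ of a plane graph is \emph{surrounded} if every open half-plane whose boundary passes through $v$ contains a neighbor of $v$.
\end{definition}

In a convex decomposition every interior point is surrounded. The converse is equally standard.

\begin{observation}\label{obs:euler}
Let $G$ be a plane graph on $P$ that consists of the sides of $\conv P$ and $e$ further edges. If all $m$ interior points are surrounded, then the bounded faces of $G$ form a convex decomposition with $e-m+1$ faces.
\end{observation}

Indeed, $G$ is connected, because an extreme point of a component without hull vertices would not be surrounded. All angles of the bounded faces are smaller than $\pi$, and Euler's formula gives the number of these faces.

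\medskip

A \emph{Young diagram} is a finite set $\lambda\subset\Z_{\ge0}^2$ of \emph{cells} that is closed under decreasing either coordinate. We write $\lambda_a$ for the number of cells with first coordinate $a$, and $\lambda^*_b$ for the number of cells with second coordinate $b$. Note that the indices start at $0$.

\begin{definition}
An \emph{option} for $\lambda$ is a pair $(a,b)\in\Z_{\ge0}^2\setminus\lambda$. An option is \emph{minimal} if it is minimal in the coordinatewise order.
\end{definition}

For example, all pairs $(a,\lambda_a)$ and $(\lambda^*_b,b)$ are options. There are $T_{k+1}$ pairs with $a+b\le k$, which gives the following.

\begin{observation}\label{obs:small}
Every Young diagram $\lambda$ has an option with $a+b\le\tau(|\lambda|,1)\le\sqrt{2|\lambda|}$.
\end{observation}

\begin{theorem}[Greene~\cite{Greene74}]\label{thm:greene}
For every finite sequence $S$ of distinct real numbers there is a Young diagram $\lambda$ with $|S|$ cells, the \emph{shape} of $S$, such that the following holds for all $a,b\ge0$. The largest union of $a$ increasing subsequences has $\lambda_0+\dots+\lambda_{a-1}$ elements, and the largest union of $b$ decreasing subsequences has $\lambda^*_0+\dots+\lambda^*_{b-1}$ elements.
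\end{theorem}

We use it through the next consequence, which is a case of the orthogonal pairs of Frank~\cite{Frank80}.

\begin{observation}\label{obs:orth}
Let $(a,b)$ be a minimal option for the shape of $S$. Then $S=S^+\cup S^-$, where $S^+$ is a union of $a$ increasing subsequences, $S^-$ is a union of $b$ decreasing subsequences, and $|S^+\cap S^-|=ab$.
\end{observation}

\begin{proof}
Take $S^+$ and $S^-$ as large as possible. Every cell $(a',b')$ of the shape has $a'<a$ or $b'<b$. By minimality, all $ab$ pairs that satisfy both inequalities are cells. Hence $|S^+|+|S^-|=|S|+ab$. An increasing and a decreasing subsequence share at most one element, so $|S^+\cap S^-|\le ab$. Both assertions follow.
\end{proof}

Finally, we need a classical identity~\cite[Chapter~I, (1.7)]{Macdonald95}. If $\mu\subseteq\{0,\dots,q-1\}^2$ is a Young diagram, then
\begin{equation}\label{eq:maya}
\{\mu_a+q-1-a:\ 0\le a<q\}\ \cup\ \{q+b-\mu^*_b:\ 0\le b<q\}=\{0,1,\dots,2q-1\}.
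\end{equation}

\section{Lower Bounds}\label{sec:lower}

This section establishes the lower bounds in Theorem~\ref{thm:main}. The coefficient $\frac{35}{32}$, and the idea of using flattened copies of a small configuration, are due to Garc\'ia-L\'opez and Nicol\'as~\cite{GN06,GN13}. The clusters with $k=4$ and $k=5$ below give exactly their coefficients $\frac{12}{11}$ and $\frac{35}{32}$, and we do not claim that the sets themselves are new. We give a full analysis because we need the exact count.

\begin{theorem}\label{thm:lower}
For all $m\ge0$ and $h\ge3$,
\[
U(m+3,3)\ge m+1+\tau(m,1)\qquad\mbox{and}\qquad U(m+h,h)\ge m+1+\left\lceil\frac{\tau(m,h)}2\right\rceil .
\]
\end{theorem}

We begin by showing that left-over points can always be added.

\begin{observation}\label{obs:pad}
$U(n+1,h)\ge U(n,h)+1$.
\end{observation}

\begin{proof}
Let $AB$ be a side of $\conv P$. Take a ray from $A$ into the interior of $\conv P$ whose line separates $B$ from $P\setminus\{A,B\}$, and add a point $v$ on this ray, very close to $A$. Some line through $v$ cuts off only $A$, and another cuts off only $B$. Hence every convex decomposition of $P\cup\{v\}$ contains the edges $vA$ and $vB$, and so it has the face $AvB$. Now let $v$ tend to $A$ along the ray. No orientation changes before the limit, and the faces that do not degenerate tend to a convex decomposition of $P$. Since $AvB$ degenerates, $u(P)\le u(P\cup\{v\})-1$.
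\end{proof}

Our building block is an exponentially stretched triangular grid. Convexity in such a grid is governed by comparisons of exponents, as in tropical convexity~\cite{DS04} and stair-convexity~\cite{BMN11}.

Say that $\delta\in\Z^3$ has \emph{type} $i$ if $\delta_i\le\delta_{i+1}$ and $\delta_i<\delta_{i+2}$, with indices modulo $3$. Every vector that is not a multiple of $(1,1,1)$ has exactly one type. Moreover,
\begin{equation}\label{eq:add}
\mbox{if $\delta$ has type $i$ and $\delta'_i=\min_j\delta'_j$, then $\delta+\delta'$ has type $i$.}
\end{equation}
Let $\Delta_j$ be the set of vectors in $\Z_{\ge0}^3$ with coordinate sum $j$. Fix $k\ge1$, a triangle $A_1A_2A_3$ and a large number $t$. We identify each $\alpha\in\Delta_{k-1}\cup\Delta_k$ with the point whose homogeneous barycentric coordinates are
\[
\bigl(t^{-\psi_1(\alpha)}:t^{-\psi_2(\alpha)}:t^{-\psi_3(\alpha)}\bigr),\qquad\mbox{where}\quad \psi_i(\alpha)=\alpha_i+\frac{\alpha_{i+1}}{4k}.
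\]
The $T_k$ points of $\Delta_{k-1}$ form the \emph{$k$-cluster}. The $T_{k+1}$ points of $\Delta_k$ are its \emph{witnesses}; they will not belong to $P$. The type of $\beta$ \emph{relative to} $\alpha$ is the type of $\beta-\alpha$, and the corner $A_i$ has type $i$ relative to every $\alpha$.

If $\beta-\alpha$ has type $i$, then $\psi_j(\beta-\alpha)$ attains its minimum only at $j=i$. Rescale the three coordinates so that $\alpha$ becomes the centroid. This projective map preserves convexity inside the triangle, and the image of $\beta$ tends to $A_i$ as $t\to\infty$. We can therefore fix $t$ so large that the following holds.
\begin{quote}
$(*)$ Let $\alpha\in\Delta_{k-1}\cup\Delta_k$, and let $Y$ be a set of corners and cluster points with $\alpha\notin Y$. If all three types relative to $\alpha$ occur in $Y$, then $\alpha$ is in the interior of $\conv Y$. Otherwise $\alpha\notin\conv Y$.
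\end{quote}
Property $(*)$ survives small perturbations, so we may assume general position.

\begin{claim}\label{cl:witness}
Let $\Phi$ be a closed convex polygon whose vertices are corners or cluster points, and whose interior contains no cluster point. Then $\Phi$ contains at most one witness. If it contains a witness $\gamma$ with $\gamma_3\ge1$, then $A_3$ is not a vertex of $\Phi$.
\end{claim}

\begin{proof}
Suppose that $\Phi$ contains a witness $\gamma$. By $(*)$, it has vertices of all three types relative to $\gamma$. By~\eqref{eq:add}, if $\alpha\in\Delta_{k-1}$ and the $i$-th coordinate of $\gamma-\alpha$ is a smallest one, then $\Phi$ has a vertex of type $i$ relative to $\alpha$. By $(*)$ again, $\Phi$ cannot have vertices of all three types relative to a cluster point.

Let $e_1,e_2,e_3$ be the unit vectors. If $\gamma_3\ge1$, then $\Phi$ has vertices of types $1$ and $2$ relative to $\alpha=\gamma-e_3$. This proves the second assertion. For the first, suppose that $\Phi$ contains another witness $\gamma'$.

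\medskip\noindent\textbf{Case 1: $\gamma'-\gamma$ has a unique smallest coordinate.} Let it be the $i$-th. It is negative, so $\alpha=\gamma-e_i\in\Delta_{k-1}$. The $i$-th coordinate is a smallest one of $\gamma'-\alpha$, and the other two coordinates are smallest in $\gamma-\alpha$. Hence all three types occur relative to $\alpha$, a contradiction.

\medskip\noindent\textbf{Case 2: $\gamma'-\gamma$ has two smallest coordinates.} Then $\gamma'-\gamma=c(2e_l-e_i-e_j)$, where $c\ge1$ and $\{i,j,l\}=\{1,2,3\}$. Take $\alpha=\gamma-e_i-e_j+e_l\in\Delta_{k-1}$. Coordinate $l$ is smallest in $\gamma-\alpha$, and coordinates $i,j$ are smallest in $\gamma'-\alpha$. We reach the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The case $m=0$ is trivial. By Claim~\ref{cl:witness}, the three corners together with a $k$-cluster require $T_{k+1}=T_k+1+k$ faces. Taking $k=\tau(m,1)$ and applying Observation~\ref{obs:pad} gives the first inequality.

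For the second, fix integers $k_1,\dots,k_h\ge0$ and a convex $h$-gon $Q$. Let $AB$ be its $j$-th side, with inward normal $\nu$. If $k_j\ge1$, we place a $k_j$-cluster and its witnesses next to $AB$ by the projective map
\[
(z_1:z_2:z_3)\longmapsto\frac{z_1A+z_2B+\varepsilon z_3\nu}{z_1+z_2}.
\]
It sends $A_1,A_2$ to $A,B$, and sends $A_3$ to infinity in the direction $\nu$. As $\varepsilon\to0$, the cluster points and the witnesses tend to points in the relative interior of $AB$. Let $P$ consist of the vertices of $Q$ and all the clusters. It has $m_0=\sum_jT_{k_j}$ interior points.

A point of $P$ is \emph{foreign} to the cluster at $AB$ if it is not $A$, not $B$, and not in that cluster. The distance of a foreign point from the line $AB$ stays bounded away from zero. If we stretch the plane by the factor $1/\varepsilon$ away from this line, the cluster and its witnesses become independent of $\varepsilon$, and the directions from them to all foreign points tend to $\nu$. Hence, for small $\varepsilon$, property $(*)$ holds with every foreign point playing the role of $A_3$. The same is then true of Claim~\ref{cl:witness}.

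The midpoint of a segment from a cluster point to a foreign point tends to an interior point of $Q$. Fix a convex polygon $R$ in the interior of $Q$ that has all these limits in its interior. For small $\varepsilon$, each such segment meets the interior of $R$, while the convex hull of each side together with its cluster is disjoint from $R$. Fix such an $\varepsilon$ and perturb $P$ into general position. We count two kinds of faces in a convex decomposition of $P$.

The $j$-th cluster has $T_{k_j}$ witnesses with $\gamma_3\ge1$. By Claim~\ref{cl:witness}, they lie in distinct faces, and these faces have no foreign vertices. Over all the clusters, this gives $m_0$ faces that are disjoint from $R$.

The $j$-th cluster also has $k_j$ points $\alpha$ with $\alpha_3=0$. No point of the same cluster has type $3$ relative to such an $\alpha$. Since $\alpha$ is surrounded, $(*)$ implies that it has a foreign neighbor. An edge is counted at most twice in this way, so at least $\lceil\frac12\sum_jk_j\rceil$ edges cut across $R$. They do not cross each other, and therefore at least $1+\lceil\frac12\sum_jk_j\rceil$ faces meet $R$.

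Thus $u(P)\ge m_0+1+\lceil\frac12\sum_jk_j\rceil$. Choose $k_1,\dots,k_h$ that attain $\tau(m,h)$ and apply Observation~\ref{obs:pad}.
\end{proof}

\begin{proposition}\label{prop:lowerU}
$U(n)\ge\lfloor\frac{35n+48}{32}\rfloor$ for every $n\ge48$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:lower}, if $h\ge3$ and $\sum_{j=1}^h(T_{k_j}+1)\le n$, then $U(n)\ge n+1+\lceil\frac12\sum_j(k_j-2)\rceil$. For $k=4,5,6$ we have $T_k+1=11,16,22$, respectively. Write $v=\lfloor3n/16\rfloor\ge9$ as $3s$, $3s+2$ or $3s+4$. Then $n$ is at least $16s$, $16s+11$ or $16s+22$, respectively. Take $s$ of the $k_j$ equal to $5$, adding one $4$ in the second case and one $6$ in the third. In each case $h\ge3$ and $\sum_j(k_j-2)=v$. Hence $U(n)\ge n+1+\lceil v/2\rceil=\lfloor\frac{35n+48}{32}\rfloor$.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

We first bound $u(P)$ in terms of a sequence of Young diagrams (Theorem~\ref{thm:reduction}). Propositions~\ref{prop:even} and~\ref{prop:large} then estimate that bound.

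\begin{definition}\label{def:cost}
The \emph{cost} of a sequence $(a_1,b_1),\dots,(a_r,b_r)$ of pairs of non-negative integers is
\[
\max_{1\le j\le r}\Bigl(\sum_{i\le j}b_i+\sum_{i\ge j}a_i\Bigr).
\]
For Young diagrams $\lambda^1,\dots,\lambda^r$, let $\kappa(\lambda^1,\dots,\lambda^r)$ be the least cost of a sequence in which each $(a_j,b_j)$ is an option for $\lambda^j$.
\end{definition}

There is an equivalent description. Start with a \emph{stock} $s_0$ and put $s_j=s_{j-1}-b_j+a_j$. The cost is the least value of $s_0+a_1+\dots+a_r$ subject to
\begin{equation}\label{eq:stock}
b_j\le s_{j-1}\qquad(1\le j\le r).
\end{equation}
Geometrically, $b_j$ paths will end and $a_j$ paths will begin in the $j$-th triangle, and the stock counts the unfinished paths. Increasing one entry by $1$ increases the cost by $0$ or $1$. Deleting a pair does not increase the cost.

Let $P$ have $h$ hull vertices, let $X$ be the set of its $m$ interior points, and put $r=h-2$. Choose a line that meets $\conv P$ in a single vertex. Send this line to infinity by a projective map, so that segments to that vertex become upward vertical rays. The other hull vertices $c_0,\dots,c_r$, listed from left to right, are then the vertices of the graph of a convex piecewise linear function $g$. From now on, ``point of $P$'' refers to the finite points. They have distinct abscissae, denoted by $x(\cdot)$. After a small perturbation, no line through a point of $X$ and another point of $P$ is parallel to a side $c_{j-1}c_j$. The words ``above'' and ``below'' are meant strictly, and functions are identified with their graphs.

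The $j$-th \emph{slab} is the set of points $(x,y)$ with $x(c_{j-1})\le x\le x(c_j)$ and $y\ge g(x)$. The \emph{height} of $(x,y)$ is $y-g(x)$. Within one slab, abscissa and height are affine coordinates. For $v\in X$ in the $j$-th slab, let $\ell_v$ be the line through $v$ parallel to $c_{j-1}c_j$. Let $\lambda^j$ be the shape of the sequence of heights of the points of $X$ in the $j$-th slab, read from left to right. Thus $\sum_j|\lambda^j|=m$.

\begin{theorem}\label{thm:reduction}
$u(P)\le m+1+\kappa(\lambda^1,\dots,\lambda^r)$.
\end{theorem}

The proof uses systems of paths that may touch and overlap, but do not cross.

\begin{definition}
A \emph{stack} is a sequence $f_1\ge f_2\ge\dots\ge f_L=g$ of continuous piecewise linear functions on $[x(c_0),x(c_r)]$, called \emph{levels}. Each level joins $c_0$ to $c_r$, and its slope increases only at points of $P$. The \emph{weight} of the stack is the sum, over all $i$, of the number of connected components of $\{x:f_i(x)>g(x)\}$.

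A level that passes through $v\in X$ makes a \emph{cup} at $v$ if its slope strictly increases there, and a \emph{cap} otherwise. We call $v$ a \emph{lone cup} if exactly one level passes through $v$ and this level makes a cup.
\end{definition}

\begin{definition}
A stack is \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(A1)] Every $v\in X$ lies on some level, and at most one level makes a cup at $v$.
\item[(A2)] If $v$ is a lone cup on $f_i$, then the following condition or its left-right mirror image holds. Immediately to the left of $v$, the level $f_i$ lies on or below $\ell_v$. Moreover, the slab of $v$ contains a point $z\in P$ that is to the right of $v$, below $\ell_v$, and on or above $f_{i+1}$, such that $f_{i+1}$ is below $\ell_v$ throughout $[x(v),x(z)]$.
\end{enumerate}
\end{definition}

Write $\kappa=\kappa(\lambda^1,\dots,\lambda^r)$. In the next three claims we construct a stack, pull it taut, and supply the edges that are missing at its lone cups.

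\begin{claim}\label{cl:initial}
There is an admissible stack of weight $\kappa$.
\end{claim}

\begin{proof}
Choose minimal options $(a_j,b_j)$ and stocks $s_j$ that satisfy~\eqref{eq:stock} and $s_0+\sum_ja_j=\kappa$. Fix a concave piecewise linear function $\rho$ from $c_0$ to $c_r$, the \emph{roof}. We take it so high that, at the abscissa of every point of $P\setminus\{c_0,c_r\}$, its height is positive and exceeds the heights of all points of $X$.

Consider the $j$-th slab, with the height $\eta$ as the vertical coordinate, and write $(a,b)=(a_j,b_j)$. Let $S^+,S^-$ be the sets of points given by Observation~\ref{obs:orth}. For $1\le t\le a$, let $S^+_t$ consist of those points of $S^+$ for which the longest decreasing subsequence of $S^+$ starting at that point has length $t$. These sets partition $S^+$ into increasing sequences. Every point of $S^+_{t+1}$ has a lower point of $S^+_t$ to its right. Partition $S^-$ into decreasing sequences $S^-_1,\dots,S^-_b$ by the mirror image of this rule. Since $|S^+\cap S^-|=ab$, each $S^+_t$ shares exactly one point with each $S^-_{t'}$.

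For a large number $M$, define
\begin{align*}
I_t(x)&=\min\bigl\{\eta(w)+M\max(0,\,x-x(w)):\ w\in S^+_t\cup\{c_{j-1}\}\bigr\},\\
D_t(x)&=\min\bigl\{\eta(w)+M\max(0,\,x(w)-x):\ w\in S^-_t\cup\{c_j\}\bigr\}.
\end{align*}
These are staircases with steep risers, in the manner of Viennot's shadow lines~\cite{Viennot77}. The functions $I_1\le\dots\le I_a$ are non-decreasing, and the functions $D_1\le\dots\le D_b$ are non-increasing. For sufficiently large $M$, each $I_t$ has the following properties, and each $D_t$ has their mirror images.
\begin{itemize}
\item It vanishes at the left wall of the slab, is positive elsewhere, and is above the roof at the right wall. Inside the slab its slope increases only at points of $S^+_t$.
\item It passes through every point of $S^+_t$, with slope $0$ on the left and slope $M$ on the right.
\item Near the abscissa of any other point $v\in X$ of the slab, it is either above the roof, or constant with a value different from $\eta(v)$.
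\end{itemize}
The difference $I_t-D_{t'}$ is non-decreasing, and it is strictly increasing near the common point of $S^+_t$ and $S^-_{t'}$. So $I_t$ and $D_{t'}$ meet only at that point.

Let $\varphi_1\ge\dots\ge\varphi_{a+b}$ be obtained by sorting the values of these $a+b$ functions at each $x$. Near any point of its graph that is not in $S^+\cap S^-$, the function $\varphi_i$ coincides with a single $I_t$ or a single $D_t$. Hence its slope increases only at points of $X$. Over the $j$-th slab we define the levels, from the top down, to be
\[
\underbrace{\rho,\ \dots,\ \rho}_{s_{j-1}-b},\quad \min(\rho,\varphi_1),\ \dots,\ \min(\rho,\varphi_{a+b}),\quad g,\ \dots,\ g,
\]
where the number $L$ of levels is large and the same for all slabs.

At the left wall, the first $s_{j-1}$ levels are on the roof and the others pass through $c_{j-1}$. At the right wall, the first $s_j$ levels are on the roof and the others pass through $c_j$. So the definitions in adjacent slabs fit together. A level that is on the roof at an inner wall coincides with the roof nearby, so its slope does not increase there. We have obtained a stack. Among the components counted by its weight, $s_0+a_1$ begin at $c_0$, and $a_j$ begin at $c_{j-1}$ for each $j\ge2$. The weight is therefore $\kappa$.

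A point of $S^+\cap S^-$ lies on exactly two levels, and the lower one is straight there. Every other point of $X$ is a lone cup. This proves (A1).

For (A2), by symmetry we may take $v\in S^+\setminus S^-$, lying on $f_i$. Immediately to the left of $v$, the level $f_i$ coincides with $\ell_v$. Near $x(v)$, the level $f_{i+1}$ has constant height, smaller than $\eta(v)$. Follow it to the right within the slab. Its height cannot increase until it meets a point of $P$. At the right wall it either passes through $c_j$ or is higher than $v$. So it does meet a point of $P$ in the slab, and the first such point serves as $z$.
\end{proof}

\begin{claim}\label{cl:taut}
There is an admissible stack of weight at most $\kappa$, all of whose bends are points of $P$, in which every $v\in X$ is of one of the following kinds:
\begin{enumerate}
\item[(i)] $v$ lies on exactly two levels, one making a cup and the other a cap;
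\item[(ii)] $v$ lies only on $f_1$, which makes a cap at $v$;
\item[(iii)] $v$ is a lone cup.
\end{enumerate}
\end{claim}

\begin{proof}
Let $f$ be a level all of whose bends are in $P$, and let $p,p'\in P$ lie on or above $f$, with $p$ to the left of $p'$. The \emph{string} from $p$ to $p'$ over $f$ is the upper boundary of the convex hull of $p$, $p'$ and the part of $f$ over $[x(p),x(p')]$. It is the least concave function that joins $p$ to $p'$ and is nowhere below $f$. Its bends are bends of $f$.

Each modification below takes a concave portion of one level, between two points of $P$, and lowers it to a string over the next level, or to two such strings that meet at a point of $X$. The result is a stack. The weight does not increase, since the difference between a concave function and $g$, if non-negative on an interval, is either positive in its interior or identically zero.

Lowering a level while keeping it on a point cannot turn a cap there into a cup. In each modification, a level will leave a point only if another level makes a cap there, and a new cup will appear only at a point that has a cap and no cup. Consequently (A1) is preserved, and a point that has a cap keeps one. Every lone cup of the new stack was thus a lone cup of the old stack, on the same level. Condition (A2) for this point remains true when levels are lowered. Hence all the modifications preserve admissibility.

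Start with the stack of Claim~\ref{cl:initial}. For $i=L-1,\dots,1$ in turn, replace each portion of $f_i$ between consecutive points of $P$ on it by the string over $f_{i+1}$. No level leaves a point of $P$, and no new cup appears. Now all bends are in $P$.

There are finitely many admissible stacks with $L$ levels, weight at most $\kappa$, and all bends in $P$. Choose one that minimizes $\sum_i\int f_i$. By general position, a level bends at every point of $X$ on it. In view of (A1), it suffices to exclude the following two cases.

\medskip\noindent\textbf{Case 1: two levels make caps at $v$.} Let $i$ be the largest index such that $f_i$ passes through $v$. Then $i<L$, and $f_i$ makes a cap at $v$, because it is nowhere above a level that does. Let $p,p'$ be the points of $P$ adjacent to $v$ on $f_i$. Replace the concave portion $p\,v\,p'$ by the string from $p$ to $p'$ over $f_{i+1}$. Since $v$ is not on $f_{i+1}$, the string passes below $v$. Another level still makes a cap at $v$. This contradicts minimality.

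\medskip\noindent\textbf{Case 2: $v$ lies only on $f_i$, which makes a cap at $v$, and $i\ge2$.} Let $pp'$ be the edge of $f_{i-1}$ that passes above $v$. Replace it by the strings over $f_i$ from $p$ to $v$ and from $v$ to $p'$. They are nowhere above the segment $pp'$. The only new cup that can appear is at $v$, which had none. Again we contradict minimality.
\end{proof}

Fix a stack as in Claim~\ref{cl:taut}. Let $v$ be a lone cup on $f_i$, and suppose that (A2) holds for $v$ as written. A \emph{candidate} for $v$ is a point of $P$ on $f_i$ or $f_{i+1}$ that is to the right of $v$ and below $\ell_v$. The \emph{brace} of $v$ is the segment from $v$ to its leftmost candidate $v'$. For the remaining lone cups we use the mirror image of this definition. A point is \emph{in the range} of a segment if its abscissa is strictly between those of the endpoints.

\begin{claim}\label{cl:brace}
Every lone cup has a brace. The braces cross neither the edges of the levels nor each other.
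\end{claim}

\begin{proof}
Let $v$, $f_i$ and $z$ be as in (A2). We first show that $v'$ exists and has the following properties:
\begin{enumerate}
\item[(B1)] $f_{i+1}$ is below $\ell_v$ between $x(v)$ and $x(v')$;
\item[(B2)] every point of $P$ on $f_i$ or $f_{i+1}$ in the range of $vv'$ lies above $\ell_v$ and in the slab of $v$.
\end{enumerate}
If some candidate has abscissa at most $x(z)$, both properties follow from (A2) and the choice of $v'$.

Suppose there is no such candidate. Then $z$ lies on neither $f_i$ nor $f_{i+1}$. It lies on some level and is not below $f_{i+1}$, so it is above $f_i$. The edge of $f_i$ beneath $z$ begins at $v$ or at a point above $\ell_v$, and it is below $\ell_v$ at $x(z)$. It therefore stays below $\ell_v$ up to its right endpoint, which is a candidate. Thus $v'$ exists, and $f_{i+1}\le f_i$ is below $\ell_v$ on $[x(z),x(v')]$. This gives (B1). A point as in (B2) is not a candidate, so it is above $\ell_v$. Hence it is to the left of $z$, and (B2) follows.

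By (B1) and (B2), the level $f_{i+1}$ has no bend in the range of $vv'$. Both $v$ and $v'$ are on or above $f_{i+1}$, so the whole brace is. The bends of $f_i$ in this range are above $\ell_v$, and hence above the brace, while $v$ and $v'$ are on or below $f_i$. So the brace lies between $f_{i+1}$ and $f_i$. It crosses no edge of a level, and no brace of a lone cup on another level.

Finally, suppose that the braces $vv'$ and $ww'$ of two lone cups on $f_i$ cross. Each of them may point to either side. Their four endpoints are distinct.

\medskip\noindent\textbf{Case 1: $w$ is in the range of $vv'$, or $v$ is in the range of $ww'$.} By symmetry assume the former. By (B2), the line $\ell_w$ is parallel to $\ell_v$ and above it. So $v$ and $v'$ are below $\ell_w$, and by (B2) for $w$, neither of them is in the range of $ww'$. Hence $w'$ is in the range of $vv'$ as well. Then the whole segment $ww'$ is above $\ell_v$ and misses $vv'$, a contradiction.

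\medskip\noindent\textbf{Case 2: neither holds.} The two ranges overlap, so after exchanging names if necessary, the order from left to right is $v,w',v',w$. Since $w'$ is above $\ell_v$ and $v'$ is below it, the slope of $w'v'$ is smaller than that of $\ell_v$. Since $w'$ is below $\ell_w$ and $v'$ is above it, the slope of $w'v'$ is larger than that of $\ell_w$. But $g$ is convex, so the slope of $\ell_v$ is at most that of $\ell_w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Take the stack of Claim~\ref{cl:taut}. Let $G$ consist of the sides of the hull, the edges of all levels, the upward vertical rays from the points of kind (ii), and the braces. The rays run above $f_1$, so $G$ is a plane graph by Claim~\ref{cl:brace}.

Every $v\in X$ has an edge to each side of the vertical line through it. Consider a non-vertical line through $v$. A cup or a vertical ray supplies an edge above this line, and a cap, being a genuine bend, supplies an edge below it. At a lone cup, the brace is below $\ell_v$ and the edge on the opposite side is on or below $\ell_v$. These two edges form a concave bend, so one of them is below the line. Hence every point of $X$ is surrounded.

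We count the edges of the levels that are not sides of the hull by their left endpoints. Such an edge starting at a hull vertex begins one of the components counted by the weight, so there are at most $\kappa$ of these. At most two edges of levels start at a point of kind (i). One starts at a point of kind (ii) or (iii), and this point also accounts for one ray or one brace. Thus $G$ has at most $2m+\kappa$ edges besides the sides of the hull. After undoing the projective map, Observation~\ref{obs:euler} gives $u(P)\le m+1+\kappa$.
\end{proof}

\medskip

It remains to estimate $\kappa$. In the next two propositions, $\lambda^1,\dots,\lambda^r$ are arbitrary Young diagrams with $m$ cells in total, $h=r+2$, and $\kappa=\kappa(\lambda^1,\dots,\lambda^r)$.

\begin{proposition}\label{prop:even}
If $r\ge2$ is even, then for every integer $q\ge1$,
\begin{equation}\label{eq:q}
2q\kappa\le m+h\binom q2+q .
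\end{equation}
\end{proposition}

\begin{proof}
We build $2q$ sequences of options simultaneously, and bound the sum of their costs. At a given stage, call their stocks \emph{spread} if they are $0,1,\dots,2q-1$ in some order, and \emph{gathered} if $q$ of them equal $q-1$ and the other $q$ equal $q$. For each diagram we record its contribution to the sum of $s_0+a_1+\dots+a_r$ over the $2q$ sequences.

\medskip\noindent\textbf{The first diagram.} Write $\lambda=\lambda^1$. For $0\le s<2q$, the $s$-th sequence starts with the stock $s_0=\lambda_s$ and takes the option $(s,\lambda_s)$. The stocks are now spread, and the contribution is at most $|\lambda|+q(2q-1)$.

\medskip\noindent\textbf{A middle diagram.} Write $\lambda=\lambda^j$, where $1<j<r$, and let $\mu=\lambda\cap\{0,\dots,q-1\}^2$. Provisionally, we distribute among the sequences the $2q$ pairs
\[
(a,\mu_a)\quad(0\le a<q),\qquad\qquad(\mu^*_b,b)\quad(0\le b<q).
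\]
Suppose that the stocks are spread. Give $(a,\mu_a)$ to the sequence with stock $\mu_a+q-1-a$, and give $(\mu^*_b,b)$ to the sequence with stock $q+b-\mu^*_b$. By~\eqref{eq:maya}, each sequence receives exactly one pair. Condition~\eqref{eq:stock} holds, and the new stocks are $q-1$ and $q$, respectively. So the stocks become gathered.

Suppose that the stocks are gathered. Give the pairs $(\mu^*_b,b)$ to the sequences with stock $q-1$, and the pairs $(a,\mu_a)$ to those with stock $q$. Again~\eqref{eq:stock} holds. The new stocks are $\mu^*_b+q-1-b$ and $q+a-\mu_a$. By~\eqref{eq:maya}, applied to the transpose of $\mu$, they are spread.

In both cases the contribution is $\binom q2+|\mu|$.

\medskip\noindent\textbf{The last diagram.} Write $\lambda=\lambda^r$. The number of middle diagrams is even, so the stocks are spread. The sequence with stock $s$ takes the option $(\lambda^*_s,s)$. The contribution is at most $|\lambda|$.

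\medskip

Finally, for each middle diagram $\lambda$ we replace the provisional pairs by the options $(a,\lambda_a)$ and $(\lambda^*_b,b)$. A cell of $\lambda\setminus\mu$ has at most one coordinate smaller than $q$, so the entries grow by at most $|\lambda|-|\mu|$ in total. The sum of the costs grows by at most the same amount. Altogether, the sum of the $2q$ costs is at most
\[
m+q(2q-1)+(r-2)\binom q2=m+(r+2)\binom q2+q .
\]
Each of the costs is at least $\kappa$, and~\eqref{eq:q} follows.
\end{proof}

\begin{proposition}\label{prop:large}
If $r$ is even, or if $m+r$ is sufficiently large, then $32\kappa\le3m+35h+16$.
\end{proposition}

\begin{proof}
For $q=5$ and $q=6$, inequality~\eqref{eq:q} reads
\[
10\kappa\le m+10h+5\qquad\mbox{and}\qquad12\kappa\le m+15h+6 .
\]
Twice the first plus the second is the assertion. This settles even $r$, so let $r$ be odd. Let $\sigma=\{(a,b):a+b\le4\}$ be the staircase diagram with $15$ cells.

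\medskip\noindent\textbf{Case 1: $\lambda^j=\sigma$ for some $1<j<r$.} Fix one such $j$. We repeat the proof of Proposition~\ref{prop:even} for $q\in\{5,6\}$, but treat $\lambda^j$ so that the multiset of stocks does not change. Two sequences with stocks $s$ and $s+d$, where $d\in\{1,3,5\}$ and $2s+d\ge5$, can exchange their stocks. They do so by taking the options $(\frac{5+d}2,\frac{5-d}2)$ and $(\frac{5-d}2,\frac{5+d}2)$, respectively, which satisfy~\eqref{eq:stock}. If the stocks are gathered, pair each $q-1$ with a $q$. If they are spread, use the pairs
\[
\{0,5\},\ \{1,4\},\ \{2,3\},\ \{6,7\},\ \{8,9\},\qquad\mbox{and also $\{10,11\}$ when $q=6$.}
\]
The contribution is $5q$, which equals $\binom q2+|\sigma|$ for both values of $q$. The number of the other middle diagrams is even, so the rest of the proof is unchanged. Hence~\eqref{eq:q} holds for $q=5,6$, as needed.

\medskip\noindent\textbf{Case 2: no middle diagram equals $\sigma$.} Put $w(\lambda)=(3|\lambda|+35)/32$ and $W=\sum_jw(\lambda^j)=(3m+35r)/32$. We show that $\kappa\le W$ when $W$ is large.

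First, every diagram $\lambda\ne\sigma$ has a finitely supported random option $(a,b)$ such that both $a$ and $b$ have mean smaller than $w(\lambda)$. To see this, list the options $(a,\lambda_a)$ and $(\lambda^*_b,b)$ with $0\le a,b<q$, twice for $q=5$ and once for $q=6$. In this list of $32$ options, each of the two coordinate sums is at most
\[
2(|\lambda|+10)+(|\lambda|+15)=32\,w(\lambda).
\]
Suppose that both sums attain this bound and all the listed options are minimal. The two equalities give $\lambda_5=0$ and $\lambda_0\le5$, and minimality gives $\lambda_0>\lambda_1>\dots>\lambda_5$. This forces $\lambda=\sigma$. So, after decreasing a non-minimal option if necessary, a uniformly random member of the list has one mean smaller than $w(\lambda)$ and the other at most $w(\lambda)$. If the other mean equals $w(\lambda)$, we use with a small probability an option in which that coordinate is $0$. Now both means are smaller than $w(\lambda)$.

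By Observation~\ref{obs:small}, all but finitely many diagrams have an option with $a+b\le w(\lambda)/2$. For these we use such an option deterministically. For $\sigma$, which can occur only first or last, we use $(0,5)$. For each of the finitely many remaining diagrams we use the random option just described. There is an absolute constant $0<\theta<\frac12$ such that both of its means are at most $(1-\theta)w(\lambda)$.

Make these choices independently for $\lambda^1,\dots,\lambda^r$. For each $j$, the sum $Z_j=\sum_{i\le j}b_i+\sum_{i\ge j}a_i$ has mean at most $(1-\theta)W+O(1)$. It is a sum of $r\le W$ independent terms, one for each diagram, and each term ranges over an interval of bounded length. By Hoeffding's inequality~\cite{Hoeffding63}, $\Pr(Z_j>W)\le e^{-cW}$ for large $W$, where $c>0$ is an absolute constant. For large $W$ we have $re^{-cW}<1$, so some choice has cost $\max_jZ_j\le W$.
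\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Theorem~\ref{thm:lower} and Proposition~\ref{prop:lowerU}. For the upper bounds we use $u(P)\le m+1+\kappa$ from Theorem~\ref{thm:reduction}.

If $h$ is even or $n$ is sufficiently large, Proposition~\ref{prop:large} gives
\[
u(P)\le m+1+\frac{3m+35h+16}{32}=\frac{35n+48}{32}.
\]
If $h$ is odd, we may append an empty diagram, which does not decrease $\kappa$. So every bound on $\kappa$ for the even number $h+1$ applies. In particular, $u(P)\le\frac{35n+83}{32}$ for every $n$. This proves the first part.

If $h=3$, then $r=1$ and the cost of an option is $a+b$. Hence $\kappa\le\tau(m,1)$ by Observation~\ref{obs:small}.

Now let $h$ be even, and assume $\kappa\ge1$. Put $q=\lceil(2\kappa-1)/h\rceil$, and write $2\kappa-1=k_1+\dots+k_h$ with every $k_j\in\{q-1,q\}$. For both of these values, $T_{k_j}=qk_j-\binom q2$. By Proposition~\ref{prop:even},
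\[
\sum_{j=1}^hT_{k_j}=q(2\kappa-1)-h\binom q2\le m .
\]
Thus $2\kappa-1\le\tau(m,h)$, that is, $\kappa\le\lceil\tau(m,h)/2\rceil$. For odd $h$, appending an empty diagram gives $\kappa\le\lceil\tau(m,h+1)/2\rceil$. This proves the second part.
\end{proof}

\end{document}
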